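\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\dashto}{\dashrightarrow}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Pic}{Pic}

\title{Short Proofs of Birkett's Theorems on Stabilisation of Surface Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkett proved that a rational surface map which can be made algebraically stable by blowups has a unique minimal such stabilisation. We give a short proof, based on a property of a single point which survives until that point is blown up. We also give short proofs of his two companion theorems: passing repeatedly to the graph stabilises every birational map, and a certain map with a stable model cannot be stabilised by blowups.

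\smallskip
Birkett a montr\'e qu'une application rationnelle de surface stabilisable par \'eclatements admet une unique stabilisation minimale. Nous en donnons une preuve courte, fond\'ee sur une propri\'et\'e d'un point qui subsiste tant que ce point n'est pas \'eclat\'e. Nous simplifions aussi les preuves de ses th\'eor\`emes sur les graphes it\'er\'es et sur un exemple non stabilisable par \'eclatements.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective surface over an algebraically closed field. A dominant rational map $f : X \dashto X$ is \emph{algebraically stable}, or simply \emph{stable}, if $(f^n)^* = (f^*)^n$ on $\Pic(X)$ for all $n \ge 1$. Stability fails exactly when $f$ has a \emph{destabilising orbit} \cite{FS, DF}. This is a sequence of points $p_1, \dots, p_n$ with $p_{j+1} \in f(p_j)$ such that $f^{-1}(p_1)$ and $f(p_n)$ both contain curves; images and preimages of points are taken through the graph $\Gamma_f \subset X \times X$. The orbit is \emph{minimal} if no shorter segment of it is destabilising.

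We use the terminology of Birkett \cite{Bir}. The notation $\rho : (g, Y) \to (f, X)$ means that $\rho : Y \to X$ is a birational morphism and that $g = \rho^{-1} \circ f \circ \rho$ is the lift of $f$. If $g$ is stable, then $\rho$ \emph{stabilises} $f$. Such a $\rho$ exists for every birational $f$ by Diller and Favre \cite{DF}, while Favre \cite{Fav} found monomial maps for which none exists. The natural way to look for one is the following.

\begin{defn}[Minimal Stabilisation Algorithm \cite{Bir}]
Start from $(f_0, X_0) = (f, X)$. As long as $f_m$ is not stable, choose any minimal destabilising orbit of $f_m$, and let $\pi_m : (f_{m+1}, X_{m+1}) \to (f_m, X_m)$ be the blowup of its points.
\end{defn}

The purpose of this note is to give simpler proofs of the three principal theorems of \cite{Bir}. The first says that the algorithm succeeds whenever success is possible, and never makes an unnecessary blowup.

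\begin{thm}[Birkett]\label{thm:minimal}
Suppose that some birational morphism stabilises the rational map $f : X \dashto X$. Then the algorithm terminates, whichever orbits are chosen. Its output $\pi : (\hat f, \hat X) \to (f, X)$ has the property that every birational morphism $\rho : (g, Y) \to (f, X)$ stabilising $f$ equals $\pi \circ \nu$ for a morphism $\nu : Y \to \hat X$. In particular, the output is unique up to isomorphism over $X$.
\end{thm}

The substance of the theorem is that $\rho$ must blow up every point of a minimal destabilising orbit. In \cite{Bir} this is shown by building a destabilising orbit for $g$ out of a stretch of points which $\rho$ leaves alone, with a case distinction at each end of the stretch. We look at one point at a time. At each point of the orbit, some iterate of $f$ contracts a curve and some iterate is indeterminate. Neither fact depends on what $\rho$ does elsewhere, so no orbit has to be built and no cases arise.

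The second theorem shows that having a stable birational model is weaker than the hypothesis of Theorem~\ref{thm:minimal}. On a singular surface we take stability to mean the absence of destabilising orbits, as is done in \cite{Bir}.

\begin{thm}[Birkett]\label{thm:example}
The map $f(x, y) = (x^2,\ x^4y^{-3} + y^3)$ of $\C^2$ extends to a stable map of a Hirzebruch surface $X$. Let $X_0$ be the blowup of $X$ at $(0,0)$. For every birational morphism $Y \to X_0$ from a projective surface, singular or not, and for every $k \ge 1$, the lift of $f^k$ to $Y$ has a destabilising orbit.
\end{thm}

The original proof uses Theorem~\ref{thm:minimal} to reduce to satellite blowups, describes these by Farey fractions, and treats singular $Y$ by a further argument. We keep Birkett's tent map, and read it as an action on valuations, as he also suggests. Since the valuations centred at a given point form an open set, we can then work directly on an arbitrary $Y$, without knowing how it was obtained.

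The third theorem concerns the \emph{smooth graph} $\Sigma_f$, which is the minimal desingularisation of $\Gamma_f$.

\begin{thm}[Birkett]\label{thm:graphs}
Let $f_0 : X_0 \dashto X_0$ be birational. For $m \ge 0$ put $X_{m+1} = \Sigma_{f_m}$, and let $f_{m+1}$ be the lift of $f_m$ through the first projection $X_{m+1} \to X_m$. Then
\begin{enumerate}
\item for every $m \ge 1$ the graph $\Gamma_{f_m}$ is smooth, and so equals $X_{m+1}$;
\item $f_m$ is stable for all sufficiently large $m$.
\end{enumerate}
\end{thm}

Birkett's idea is that passing to the graph shortens destabilising orbits. To make it work he develops a theory of `untangled' maps and also keeps count of the contracted curves. We apply the same idea to a permutation of a set of local rings. There are then only finitely many orbit segments to shorten, and neither device is needed.

Section~\ref{sec:back} recalls classical facts, and Section~\ref{sec:minimal} proves Theorem~\ref{thm:minimal}. Sections~\ref{sec:near} and~\ref{sec:graphs} prove Theorem~\ref{thm:graphs}, and Section~\ref{sec:example} proves Theorem~\ref{thm:example}. The three proofs are independent of one another and use no result of \cite{Bir}.

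Finally, we record where the tools come from. Treating infinitely near points as local rings goes back to Zariski and Abhyankar \cite{Abh}. The action of a birational map on such points was used by Blanc and D\'eserti \cite{BD}, and by Lonjou and Urech \cite{LU}, who reprove the Diller--Favre theorem with a cube complex. The viewpoint of a permutation which preserves a subset up to finitely many elements is that of Cantat and Cornulier \cite{CC}. Valuations were applied to stability by Favre and Jonsson \cite{FJ} and by DeMarco and Faber \cite{DeF}; see \cite{Bir2} for a Berkovich space treatment of a variant of Theorem~\ref{thm:example}.

\section{Background}\label{sec:back}

Surfaces are irreducible and projective, and they are smooth except for the surface $Y$ of Section~\ref{sec:example}. Points are closed and rational maps are dominant.

For a rational map $h$ of surfaces, $I(h)$ denotes the finite set of points where $h$ is not regular, and $Z(h)$ the set of points to which $h$ contracts a curve. Thus $h^{-1}(p)$ contains a curve exactly when $p \in Z(h)$. By Zariski's Main Theorem, $h(p)$ contains a curve exactly when $p \in I(h)$. In particular $Z(h) = I(h^{-1})$ for birational $h$. A minimal destabilising orbit of $f$ is therefore an orbit $p_1, \dots, p_n$ for which
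\begin{equation}\label{eq:minimal}
p_j \in Z(f) \iff j = 1, \qquad\qquad p_j \in I(f) \iff j = n.
\end{equation}

Embed the target of $h$ in $\PP^r$. The local ring at a point $p$ of the source is factorial, so we can write $h = [\varphi_0 : \dots : \varphi_r]$ with functions $\varphi_i$ which are regular near $p$ and have no common zero there, except perhaps $p$. This presentation is unique up to a unit, and
\begin{equation}\label{eq:test}
p \in I(h) \iff \varphi_0(p) = \dots = \varphi_r(p) = 0.
\end{equation}

\begin{prop}[{\cite[V.5.3 and the proof of V.5.5]{Hart}}]\label{prop:classical}
\leavevmode
\begin{enumerate}
\item Let $\rho : Y \to X$ be a birational morphism of surfaces and $p \in X$. Either $\rho$ is an isomorphism over a neighbourhood of $p$, or it factors through the blowup of $p$.
\item A birational map of surfaces can be turned into a morphism by finitely many successive blowups of points of indeterminacy.
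\end{enumerate}
\end{prop}

The next statement is the usual criterion for stability \cite{FS}, \cite[\S 1]{DF}; see also \cite{Roe}. We recall its proof only because these references work over $\C$.

\begin{prop}\label{prop:criterion}
Let $f, g, h : X \dashto X$ be rational maps.
\begin{enumerate}
\item $(h \circ g)^* = g^*h^*$ if and only if $Z(g) \cap I(h) = \emptyset$.
\item $f$ is stable if and only if it has no destabilising orbit.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For any divisor $D$, the difference $\Delta = g^*h^*D - (h \circ g)^*D$ is supported on the curves which $g$ contracts into $I(h)$. If there are none, then $\Delta = 0$. Otherwise let $D$ be a general hyperplane section. None of these curves occurs in $(h \circ g)^*D$. All of them occur in $g^*h^*D$, since $h^*D$ passes through $I(h)$ by \eqref{eq:test}. So $\Delta$ is effective and non-zero, hence non-trivial in $\Pic(X)$.

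(ii) By (i), $f$ is unstable exactly when some $f^n$ contracts a curve $C$ to a point of $I(f)$. If $n$ is least possible, then those proper images of $C$ under $f, \dots, f^n$ which are points form a destabilising orbit. Conversely, a minimal destabilising orbit ends at a point of $Z(f^n) \cap I(f)$, where $n$ is its length.
\end{proof}

\section{Minimal Stabilisation}\label{sec:minimal}

\begin{defn}
A point $p \in X$ is an \emph{obstruction} for $f$ if $p \in Z(f^a) \cap I(f^b)$ for some $a, b \ge 1$.
\end{defn}

A stable map satisfies $(f^{a+b})^* = (f^a)^*(f^b)^*$, so by Proposition~\ref{prop:criterion}(i) it has no obstructions.

\begin{lem}\label{lem:forced}
A birational morphism $\rho : (g, Y) \to (f, X)$ which stabilises $f$ factors through the blowup of any finite set of obstructions.
\end{lem}

\begin{proof}
If $\rho$ were an isomorphism over a neighbourhood of $p \in Z(f^a) \cap I(f^b)$, then $\rho^{-1}(p)$ would lie in $Z(g^a) \cap I(g^b)$. But $g$ has no obstructions. Now apply Proposition~\ref{prop:classical}(i) to each of the given points in turn.
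\end{proof}

\begin{lem}\label{lem:orbit}
Every point of a minimal destabilising orbit $p_1, \dots, p_n$ is an obstruction. More precisely, $p_j \in Z(f^j) \cap I(f^{n-j+1})$.
\end{lem}

\begin{proof}
The map $f$ contracts a curve to $p_1$ and is regular at $p_1, \dots, p_{j-1}$, so $f^j$ contracts that curve to $p_j$.

By \eqref{eq:minimal}, the map $h = f^{n-j}$ is regular at $p_j$, and $p_j$ is an isolated point of $h^{-1}(p_n)$. Write $f = [\varphi_0 : \dots : \varphi_r]$ near $p_n$, with $p_n$ an isolated common zero of the $\varphi_i$. Then $f \circ h = [\varphi_0 \circ h : \dots : \varphi_r \circ h]$, and $p_j$ is an isolated common zero of these functions. Hence $p_j \in I(f \circ h)$ by \eqref{eq:test}.
\end{proof}

What remains is formal, and goes as in \cite{Bir}.

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Let $\rho : (g, Y) \to (f, X)$ stabilise $f$, and put $\nu_0 = \rho$. Suppose we have $\nu_m : (g, Y) \to (f_m, X_m)$ and that $f_m$ is not stable. The two lemmas give a factorisation $\nu_m = \pi_m \circ \nu_{m+1}$, in which $\nu_{m+1}$ contracts fewer curves than $\nu_m$. So the algorithm terminates, and $\rho$ factors through its output. Any two outputs factor through each other, and are thus isomorphic over $X$.
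\end{proof}

\begin{rmk}
The same proof gives the version in \cite{Bir} for \emph{$N$-eventual} stability, where $N \ge 1$. This asks that $(f^{a+b})^* = (f^a)^*(f^b)^*$ for all $a \ge N$ and $b \ge 1$, or equivalently that there be no obstruction with $a \ge N$. The algorithm now blows up orbits as in \eqref{eq:minimal}, except that the condition $p_1 \in Z(f)$ is replaced by $p_1 \in Z(f^a)$ for some $a \ge N$. If there is an obstruction with $a \ge N$, then its forward orbit meets $I(f)$, and the first point where it does so is such an orbit, of length one. The proof of Lemma~\ref{lem:orbit} gives $p_j \in Z(f^{a+j-1}) \cap I(f^{n-j+1})$, and the proof of Lemma~\ref{lem:forced} preserves the exponents.
\end{rmk}

\section{Infinitely Near Points}\label{sec:near}

Let $K$ be the function field of a surface. A \emph{model} is a surface together with an identification of its function field with $K$ over the ground field. We identify each point of a model with its local ring, a subring of $K$, and write $\Omega$ for the set of all the rings so obtained.

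Any two models are related by a canonical birational map $Y \dashto Y'$. For $p \in Y$ and $q \in Y'$, the inclusion $q \subseteq p$ says that this map is regular at $p$ and sends $p$ to $q$. In particular, an element of $\Omega$ contains at most one point of a given model. Put
\[ B(Y) = \{ p \in \Omega : p \text{ contains a point of } Y \}. \]
This is the set of points on or infinitely near to $Y$, often called its bubble space. The following facts about it are classical.

\begin{lem}\label{lem:bubble}
Let $Y$ and $Y'$ be models.
\begin{enumerate}
\item If $Y'$ is the blowup of $q \in Y$, then $B(Y') = B(Y) \sm \{q\}$.
\item The set $B(Y) \sm B(Y')$ is finite, and the smooth graph $\Sigma$ of $Y \dashto Y'$ satisfies $B(\Sigma) = B(Y) \cap B(Y')$.
\item If $p, p' \in B(Y)$ are contained in a common element of $\Omega$, then $p \subseteq p'$ or $p' \subseteq p$.
\end{enumerate}
\end{lem}

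\begin{proof}
(i) The only thing to check is that every $p \supsetneq q$ lies in $B(Y')$. Choose a model $W$ with $p \in W$. Resolving the indeterminacy of $W \dashto Y$ does not affect $p$, so we may assume that this map is a morphism. It is not an isomorphism over $q$, because $p \ne q$. Hence it factors through $Y'$.

(ii) The points of indeterminacy of $Y \dashto Y'$ are the points of $Y$ outside $B(Y')$. By (i) and Proposition~\ref{prop:classical}(ii), after deleting from $B(Y)$ finitely many elements, all outside $B(Y')$, we reach a model $\Sigma$ with $B(\Sigma) \subseteq B(Y')$. So $B(\Sigma) = B(Y) \cap B(Y')$. By this formula, every model with morphisms to $Y$ and $Y'$ has a morphism to $\Sigma$. Thus $\Sigma$ is the smooth graph.

(iii) The rings $p$ and $p'$ contain the same point $q$ of $Y$. If $q$ is one of them, we are done. If not, blow up $q$ and repeat, as (i) allows. To see that this stops, take a model $W$ with $p \in W$. The points blown up are distinct and strictly contained in $p$, so they lie in the finite set $B(Y) \sm B(W)$.
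\end{proof}

\section{Stabilisation Through Graphs}\label{sec:graphs}

Let $(f_m, X_m)$ be as in Theorem~\ref{thm:graphs}. Regard each $X_m$ as a model of the function field $K$ of $X_0$ by means of the first projections, and write $B_m = B(X_m)$. Since $f_0$ is birational,
\[ F(p) = \{ \varphi \in K : \varphi \circ f_0 \in p \} \]
defines a permutation of $\Omega$ which respects inclusion. For $p, q \in X_m$ we have
\begin{equation}\label{eq:dictionary}
\begin{aligned}
q \subseteq F(p) &\iff f_m \text{ is regular at } p \text{ and sends it to } q,\\
F(p) \subseteq q &\iff f_m^{-1} \text{ is regular at } q \text{ and sends it to } p.
\end{aligned}
\end{equation}
We may view $f_m$ as the canonical map from $X_m$ to the model whose points are the rings $F^{-1}(q)$, $q \in X_m$. Lemma~\ref{lem:bubble}(ii) then shows that $B_m \sm B_{m+1}$ is finite and that
\begin{equation}\label{eq:recursion}
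B_{m+1} = B_m \cap F^{-1}(B_m).
\end{equation}

\begin{defn}
A \emph{run} of length $n \ge 1$ in $B \subseteq \Omega$ is a sequence $p, F(p), \dots, F^{n-1}(p)$ of elements of $B$ such that $F^{-1}(p) \notin B$ and $F^n(p) \notin B$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
(i) Let $m \ge 1$ and $(p, q) \in \Gamma_{f_m}$, and choose $w \in X_{m+1}$ above this point. Then $F(p)$ and $q$ are both contained in $F(w)$, and both belong to $B_{m-1}$ by \eqref{eq:recursion}. By Lemma~\ref{lem:bubble}(iii), one contains the other. So $f_m$ is regular at $p$, or $f_m^{-1}$ is regular at $q$. Accordingly, one of the two projections $\Gamma_{f_m} \to X_m$ is an isomorphism near $(p, q)$, and the graph is smooth there.

(ii) A run in $B_0$ is determined by its last term, which lies in the finite set $B_0 \sm B_1$. So the lengths of these runs are bounded by some $M$. By \eqref{eq:recursion}, every run in $B_{m+1}$ is obtained from a run in $B_m$ by deleting the last term. Hence $B_m$ has no runs once $m \ge M$.

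On the other hand, a minimal destabilising orbit $p_1, \dots, p_n$ of $f_m$ is a run in $B_m$. Indeed, for $j < n$ the map $f_m$ is regular at $p_j$ and its inverse is regular at $p_{j+1}$, so $F(p_j) = p_{j+1}$ by \eqref{eq:dictionary}. The conditions $p_1 \in I(f_m^{-1})$ and $p_n \in I(f_m)$ say that $F^{-1}(p_1)$ and $F(p_n)$ lie outside $B_m$. Therefore $f_m$ is stable for all $m \ge M$.
\end{proof}

\section{The Example}\label{sec:example}

In this section $f(x, y) = (x^2,\ x^4y^{-3} + y^3)$.

\subsection{The Stable Model}

Let $X$ be the Hirzebruch surface obtained by gluing two copies of $\C \times \PP^1$ along $(u, z) = (1/x,\ x/y)$. In the second chart,
\[ f(u, z) = \left(u^2,\ \frac{uz^3}{1 + u^2z^6}\right). \]
A contracted curve must be a fibre of the ruling, and no fibre over a finite value of $x$ is contracted. The fibre $\{u = 0\}$ is contracted to the point $u = z = 0$, which is a fixed point at which $f$ is regular. So $f$ has no destabilising orbit on $X$. This proves the first assertion of Theorem~\ref{thm:example}.

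\subsection{Monomial Valuations}

For $t \in [\frac12, 1]$, give $x$ weight $1$ and $y$ weight $t$. Let $v_t$ be the valuation of $\C(x, y)$ which assigns to a Laurent polynomial the least weight of its monomials. Then $v_t(\varphi)$ is continuous in $t$ for each $\varphi \ne 0$, and $v_1$ is the order of vanishing along the exceptional curve $E$ of $X_0 \to X$. Consider the tent map of \cite{Bir},
\[ T(t) = \tfrac12 \min(3t,\ 4 - 3t). \]
It maps $[\frac12, 1]$ onto itself, with $T(\frac23) = 1$ and $T(1) = \frac12$. We claim that
\begin{equation}\label{eq:tent}
v_t(\varphi \circ f) = 2\, v_{T(t)}(\varphi).
\end{equation}
It suffices to check this for polynomials $\varphi$. Let $w$ be the part of least weight of $x^4y^{-3} + y^3$. The part of least weight of $(x^iy^j) \circ f$ is $x^{2i}w^j$, and its weight is $2(i + jT(t))$. Such terms cannot cancel, because $x^2$ and $w$ are algebraically independent. This proves \eqref{eq:tent}.

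The first part of the next lemma is observed in \cite{Bir}. The second is proved by the standard argument for tent maps of slope greater than $\sqrt2$.

\begin{lem}\label{lem:tent}
The numbers $T^n(1)$, $n \ge 0$, are distinct. If $J \subseteq [\frac12, 1]$ is an interval of positive length, then $T^n(J) = [\frac12, 1]$ for all large $n$.
\end{lem}

\begin{proof}
By induction, $T^n(1)$ is an odd integer divided by $2^n$.

The map $T$ multiplies the length of an interval by $\frac32$ if the interval misses $\frac23$, and by at least $\frac34$ in any case. Since $\frac32 \cdot \frac34 > 1$ and lengths are bounded, two consecutive images $T^n(J)$ and $T^{n+1}(J)$ must contain $\frac23$. Then $T^{n+1}(J) \supseteq [\frac23, 1]$, and all later images equal $[\frac12, 1]$.
\end{proof}

\subsection{Dynamics of Centres}

Fix $k \ge 1$ and a birational morphism $Y \to X_0$, where $Y$ need not be smooth or even normal. Let $g$ be the lift of $f^k$ to $Y$, and put $S = T^k$. Write $c(t)$ for the \emph{centre} of $v_t$ on $Y$, that is, the unique irreducible closed subvariety whose local ring is dominated by the valuation ring of $v_t$. It lies over $(0, 0) \in X$, because $v_t(x)$ and $v_t(y)$ are positive, so it is a point or a curve. The centre $c(1)$ maps onto $E$ and is therefore a curve.

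\begin{lem}\label{lem:centres}
\leavevmode
\begin{enumerate}
\item The centre $c(t)$ is a point for all but finitely many $t$.
\item If $c(t)$ is a point, then $c(s) = c(t)$ for all $s$ near $t$.
\item If $c(t)$ or $c(S(t))$ is a point, then $c(t) \times c(S(t)) \subseteq \Gamma_g$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $c(t)$ is a curve, then $v_t$ is proportional to the order of vanishing along one of the finitely many curves over $(0,0)$ in the normalisation of $Y$. No two of the $v_t$ are proportional.

(ii) Embed an affine neighbourhood of $c(t)$ in an affine space, with coordinates $\varphi_1, \dots, \varphi_r$ vanishing at $c(t)$. Then $c(s) = c(t)$ if and only if $v_s(\varphi_i) > 0$ for all $i$. This is an open condition on $s$.

(iii) The centre of $v_t$ on $\Gamma_g$ is mapped onto $c(t)$ by the first projection and, by \eqref{eq:tent}, onto $c(S(t))$ by the second. If one of these is a point, it must be their product.
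\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
It remains to find a destabilising orbit for $g$. The numbers $S^a(1)$ are distinct, so $p = c(S^a(1))$ is a point for some $a$. By Lemma~\ref{lem:centres}(ii), $c$ takes the value $p$ on an interval of positive length. By Lemma~\ref{lem:tent}, this interval contains a number $s$ with $S^b(s) = 1$ for some $b$. The sequence
\[ c(1),\ c(S(1)),\ \dots,\ c(S^a(1)) = p = c(s),\ c(S(s)),\ \dots,\ c(S^b(s)) = c(1) \]
begins and ends with a curve, and at least one of its terms is a point. By Lemma~\ref{lem:centres}(iii), any maximal block of consecutive points in it is a destabilising orbit for $g$.
\end{proof}

\end{document}
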